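\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tG}{{\widetilde G}}
\newcommand{\tW}{{\widetilde W}}
\newcommand{\JK}{\operatorname{JK}}

\begin{document}

\title[Nilpotent orbits and twisted partition functions]{Nilpotent orbits and the twisted partition function of maximally supersymmetric Yang--Mills quantum mechanics}
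\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2016 and 2017, Lee and Yi evaluated the twisted partition function of Yang--Mills quantum mechanics with sixteen supercharges for gauge groups of low rank. They predicted that this sum of Jeffrey--Kirwan residues always splits into an integer and contributions of elliptic Weyl group elements. We prove this prediction, with all fugacities retained, for every compact Lie group, connected or not. The terms are indexed by nilpotent orbits, and the integer is the number of distinguished orbits, in agreement with the count of bound states proposed by Kac and Smilga. The proof rests on a closed evaluation of a three-parameter Molien integral. We also obtain product formulae for the generating series over all orthogonal and all symplectic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
In 1897, Molien \cite{Mol97} expressed the Hilbert series of a ring of invariants as an average over the group. For a compact connected Lie group $G_c$ with complexified Lie algebra $\fg$, Cartan subalgebra $\ft$ and Weyl group $W$, his formula turns Chevalley's restriction theorem into the identity
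\begin{equation}
\label{Chev}
\int_{G_c}\frac{dg}{\det(1-qg|\fg)} = \frac{1}{|W|}\sum_{w\in W}\frac{1}{\det(1-qw|\ft)}.
\end{equation}

We shall replace the reciprocal determinant in \eqref{Chev} by
\begin{equation}
\label{Phi}
\Phi(g|V) = q_4^{-\dim V}\,\frac{\prod_{a=1}^3\det(1-q_aq_4g|V)}{\prod_{i=1}^4\det(1-q_ig|V)},
\end{equation}
and restrict the resulting rational function to the torus
\begin{equation}
\label{CY}
\T = \{q\in(\C^*)^4 : q_1q_2q_3q_4=1\}.
\end{equation}

The function $\Phi(g|\fg)$ is the one-loop determinant of Yang--Mills quantum mechanics with sixteen supercharges, the model which describes D-particles. The problem of counting its bound states goes back to Yi \cite{Yi97}, Sethi and Stern \cite{SS98}, Green and Gutperle \cite{GG98}, and Moore, Nekrasov and Shatashvili \cite{MNS00}, who considered special unitary groups. For an arbitrary simple group, Kac and Smilga \cite{KS00} argued by a mass deformation that the bound states correspond to the distinguished nilpotent orbits in $\fg$.

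The localisation formula of Hori, Kim and Yi \cite{HKY15} attaches to the model a {\it twisted partition function} $\Omega_G$. It is a sum of Jeffrey--Kirwan (JK) residues \cite{JK95}, many of them at highly degenerate poles. Lee and Yi \cite{LY16,LY17} evaluated it by computer in low rank, including orthogonal and symplectic groups of rank at most four and the group $G_2$. On this basis they proposed a general structure; see Sections 3.2--3.3 and 4.1 in \cite{LY17}. According to their proposal, $\Omega_G$ is the sum of an integer, which counts bound states, and one term for each collection of partial bound states. Such a collection moves in a subspace of $\ft$, and its term comes from those Weyl group elements that preserve the subspace and have no non-zero fixed vector in it. As far as we know, this has not been proved for general rank. Related work on the reduction to zero dimensions and on the two-dimensional theory can be found in \cite{HY17,Eag19,Eag26}.

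In this paper, we prove the prediction of Lee and Yi and identify all of the terms. We first show that, on $\T$,
\begin{equation}
\label{introZ}
\int_{G_c}\Phi(g|\fg)\,dg = \sum_{[\fl,O]}\frac{1}{|W_{\fl,O}|}\sum_{w\in W_{\fl,O}}\Phi(w|\fz_\fl).
\end{equation}
Here $\fl$ is a Levi subalgebra with centre $\fz_\fl$, $O$ is a distinguished nilpotent orbit in $\fl$, and $W_{\fl,O}$ is the stabiliser of the pair in $W$, modulo the Weyl group of $\fl$. The outer sum runs over conjugacy classes of pairs or, equivalently, over the nilpotent orbits in $\fg$. We then deduce that
\begin{equation}
\label{introOm}
\Omega_G = \sum_{[\fl,O]}\frac{1}{|W_{\fl,O}|}\sum_{\substack{w\in W_{\fl,O}\\ \det(1-w|\fz_\fl)\neq 0}}\Phi(w|\fz_\fl).
\end{equation}
Both formulae are established for each component of an arbitrary compact Lie group. This generality is needed in our induction, and it also covers the orientifold groups $O(N)$.

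Our method is closest to Okounkov's proof of Nekrasov's formula for $\C^3$ \cite{Oko17} and to Kool and Rennemo's proof of the Magnificent Four formula \cite{KR25}, both of which concern framed moduli spaces for general linear groups. From these works we take the idea of removing poles by a factorisation property and then determining the remaining Laurent polynomial from a limit. Like \cite{KR25}, which builds on Oh and Thomas \cite{OT23}, we use the spinor complex of the commutator equations. In our setting there is no framing, and hence no sum over isolated fixed points, so we obtain the limit from a stratification of the nilpotent cone. Okounkov's factorisation lemma is replaced by a version indexed by Levi subalgebras. Decompositions of a similar shape are known in cohomology, see Hennecart \cite{Hen24} and Bu et al.~\cite{BDIKP25}.

In Section \ref{Sec:Int}, we state and prove the general form of \eqref{introZ}. Section \ref{Sec:Apps} deals with its consequences. We pass to JK residues and prove \eqref{introOm} in Subsection \ref{SubSec:JK}, discuss simple groups in Subsection \ref{SubSec:Simple}, and sum over all orthogonal and symplectic groups in Subsection \ref{SubSec:Orient}. All lemmas are proved in Appendix \ref{App:Lemmas}.

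\subsection*{Notation}
We let $\N=\{0,1,2,\ldots\}$. As subscripts of $q$, the letters $a,b$ range over $1,2,3$ and the letter $i$ over $1,\ldots,4$. Groups act on their Lie algebras by the adjoint action, and Haar measures have total mass one. A determinant on the zero space equals $1$.

\section{The integral formula}
\label{Sec:Int}
After recalling the classification of nilpotent orbits in Subsection \ref{SubSec:BC}, we introduce our integrals and state three of their properties in Subsection \ref{SubSec:Mol}. The evaluation is derived from these properties in Subsection \ref{SubSec:Eval}.

\subsection{The Bala--Carter classification}
\label{SubSec:BC}
Let $\tG_c$ be a compact Lie group, $\tG$ its complexification and $G$ the identity component of $\tG$, with Lie algebra $\fg$. For a subgroup of $\tG$, a subscript $c$ indicates its intersection with $\tG_c$. We fix a maximal torus of $G_c$, with complexification $T$, and set
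$$
\tW = N_{\tG}(T)/T,\ \ \ W = N_G(T)/T.
$$
For $w\in\tW$, we choose a representative $\dot w\in\tG_c$. The cosets $W\sigma\subseteq\tW$ correspond to the components $G\dot\sigma$ of $\tG$.

By a {\it Levi subalgebra} we mean the centraliser $\fl$ in $\fg$ of a subspace of $\ft$. We write $L$, $W_\fl$ and $\fz_\fl$ for the corresponding connected group, its Weyl group and the centre of $\fl$. A nilpotent $L$-orbit in $\fl$ is {\it distinguished} if its elements commute with no semisimple element of $\fl$ outside $\fz_\fl$. Whenever $w\fl=\fl$, we let $\nu_\fl(w)$ be the number of distinguished orbits in $\fl$ that are stable under $\dot w$. This number depends only on the coset $W_\fl w$.

Consider the pairs $(\fl,O)$ with $O$ a distinguished orbit in $\fl$. By the theorem of Bala and Carter (see Chapter 8 in \cite{CM93}), the map $(\fl,O)\mapsto G\cdot O$ induces a bijection from the $W$-orbits of such pairs to the nilpotent $G$-orbits in $\fg$. Burnside's lemma for the coset $W\sigma$ therefore gives
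\begin{equation}
\label{BC}
\#\{\text{nilpotent $G$-orbits stable under $\dot\sigma$}\} = \frac{1}{|W|}\sum_{w\in W\sigma}\ \sum_{\fl=w\fl}\nu_\fl(w).
\end{equation}

\subsection{Molien integrals}
\label{SubSec:Mol}
If $V$ is a self-dual representation, then $\det(g|V)^2=1$ and
\begin{equation}
\label{flip}
\det(1-xg|V) = x^{\dim V}\det(-g|V)\det(1-x^{-1}g|V).
\end{equation}
It follows that the restriction of $\Phi(g|V)$ to $\T$ is symmetric in $q_1,\ldots,q_4$ and is given by
\begin{equation}
\label{PhiCY}
\Phi(g|V) = \frac{\prod_{a<b}\det(1-q_aq_bg|V)}{\det(1-q_1q_2q_3g|V)\prod_a\det(1-q_ag|V)}.
\end{equation}
In particular, it tends to $1$ as $q_1,q_2,q_3\to 0$.

For a Levi subalgebra $\fl$ and $w\in\tW$ with $w\fl=\fl$, we define
\begin{equation}
\label{Z}
Z_\fl(w) = \int_{L_c}\Phi(g\dot w|\fl)\,dg\ \ \ (0<|q_i|<1).
\end{equation}
This domain does not meet $\T$, so the restriction to $\T$ requires justification.

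\begin{lemma}
\label{Lemma:sym}
The integral $Z_\fl(w)$ is a rational function of $q_1,\ldots,q_4$. It becomes a Laurent polynomial after multiplication by finitely many non-zero factors of the forms $1-q_4^k$ and $1-q_1^{k_1}q_2^{k_2}q_3^{k_3}$, with exponents in $\N$. Its restriction to $\T$ is thus well defined, and this restriction is symmetric in $q_1,\ldots,q_4$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:sym}.
\end{proof}

In the rest of this section, all functions are restricted to $\T$, on which we use the coordinates $q_1,q_2,q_3$. The next lemma describes the behaviour at the origin.

\begin{lemma}
\label{Lemma:lim}
As $q_1,q_2,q_3\to 0$ through positive values, $Z_\fg(\sigma)$ tends to the number of nilpotent $G$-orbits that are stable under $\dot\sigma$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:lim}.
\end{proof}

Our third lemma says that, in the semisimple case, the poles in $q_4$ all come from proper Levi subalgebras.

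\begin{lemma}
\label{Lemma:Levi}
Assume that $\fg$ is semisimple. There are rational functions $b_\fm(v)$ on $\T$, defined when $v\fm=\fm$ and depending only on $\fm$ and $W_\fm v$, such that
\begin{equation}
\label{LeviExp}
Z_\fl(w) = \frac{1}{|W_\fl|}\sum_{v\in W_\fl w}\ \sum_{\fm=v\fm\subseteq\fl}b_\fm(v)
\end{equation}
whenever $w\fl=\fl$. Moreover, $b_\fg(v)$ has poles only along divisors $q_a=\zeta$, with $a\in\{1,2,3\}$ and $\zeta$ a root of unity.
\end{lemma}

\begin{proof}
See Appendix \ref{App:Levi}.
\end{proof}

\subsection{Evaluation}
\label{SubSec:Eval}
We are now in a position to evaluate \eqref{Z}.

\begin{theorem}
\label{Thm:Z}
For every compact Lie group and every $\sigma\in\tW$, the identity
\begin{equation}
\label{main}
Z_\fg(\sigma) = \frac{1}{|W|}\sum_{w\in W\sigma}\ \sum_{\fl=w\fl}\nu_\fl(w)\,\Phi(w|\fz_\fl)
\end{equation}
holds on $\T$.
\end{theorem}

\begin{proof}
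We use induction on $\dim\fg$, the case $\fg=0$ being trivial. If $\fz_\fg\neq 0$, then each side of \eqref{main} is $\Phi(\sigma|\fz_\fg)$ times the corresponding expression for the quotient of $\tG$ by the connected centre of $G$. Hence we may assume that $\fg$ is semisimple.

For a Levi subalgebra $\fl\neq\fg$, the induction hypothesis applies to the group $N_{\tG}(\fl)$, whose identity component is $L$. Since \eqref{LeviExp} determines $b_\fl(w)$ from $Z_\fl(w)$ and the $b_\fm$ with $\fm\subsetneq\fl$, we obtain
$$
b_\fl(w) = \nu_\fl(w)\,\Phi(w|\fz_\fl)\ \ \ (\fl\neq\fg).
$$
Taking $\fl=\fg$ in \eqref{LeviExp}, we get
\begin{equation}
\label{bg}
b_\fg(\sigma) = Z_\fg(\sigma)-\frac{1}{|W|}\sum_{w\in W\sigma}\ \sum_{\fl=w\fl\neq\fg}\nu_\fl(w)\,\Phi(w|\fz_\fl),
\end{equation}
and we have to show that $b_\fg(\sigma)=\nu_\fg(\sigma)$.

By Lemma \ref{Lemma:sym}, the right-hand side of \eqref{bg} is symmetric in $q_1,\ldots,q_4$. The divisors $q_i=\zeta$ in $\T$ are irreducible and pairwise distinct. A pole along $q_a=\zeta$ would thus force a pole along $q_4=\zeta$, which Lemma \ref{Lemma:Levi} excludes. Consequently, $b_\fg(\sigma)$ is a Laurent polynomial in $q_1,q_2,q_3$.

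Combining Lemma \ref{Lemma:lim} with \eqref{BC} and \eqref{PhiCY}, we see that $b_\fg(\sigma)\to\nu_\fg(\sigma)$ as $q_1,q_2,q_3\to0$ through positive values. A Laurent polynomial that is bounded on a cube $(0,\epsilon)^3$ has no negative exponents, so $b_\fg(\sigma)$ is a polynomial with constant term $\nu_\fg(\sigma)$.

Finally, the symmetry $q_1\leftrightarrow q_4$ acts on monomials by
$$
q_1^{k_1}q_2^{k_2}q_3^{k_3}\mapsto q_1^{-k_1}q_2^{k_2-k_1}q_3^{k_3-k_1}.
$$
Hence only monomials with $k_1=0$ occur in $b_\fg(\sigma)$. The same argument gives $k_2=k_3=0$, and the theorem follows.
\end{proof}

When $\sigma=1$, grouping the pairs $(\fl,O)$ into $W$-orbits turns \eqref{main} into \eqref{introZ}.

\section{Applications}
\label{Sec:Apps}
We now use Theorem \ref{Thm:Z} to compute the twisted partition function, first for a general group and then in more explicit terms for particular families.

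\subsection{Jeffrey--Kirwan residues}
\label{SubSec:JK}
Let $S$ be a complex torus of dimension $r$, with compact form $S_c$, and consider
$$
F(z) = \frac{h(z)}{\prod_{j=1}^n(1-u_jz^{\beta_j})}\ \ \ (0<|u_j|<1),
$$
where $h$ is a Laurent polynomial and the {\it charges} $\beta_j$ are non-trivial characters of $S$. If the $j$th factor vanishes at $p\in S$, then $|p^{\beta_j}|>1$. The charges at any point therefore lie in an open half-space, as the definition of the JK residue requires.

Fix a vector $\eta$ in the real span of the character lattice that lies in no proper subspace spanned by charges. For generic $u$, the sum of the JK residues of $F$ in $S$ is
\begin{equation}
\label{JK}
\JK_\eta F = \sum_B\frac{1}{|\det B|}\sum_p\frac{h(p)}{\prod_{j\notin B}(1-u_jp^{\beta_j})}.
\end{equation}
Here $B$ runs over the subsets of $\{1,\ldots,n\}$ for which $(\beta_j)_{j\in B}$ is a basis whose positive cone contains $\eta$. The determinant refers to the character lattice, and $p$ runs over the $|\det B|$ solutions of $u_jp^{\beta_j}=1$ ($j\in B$). For $r=0$, we have $\JK_\eta F=F$.

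The first part of the following lemma is standard, and the second is a variant of a formula of Szenes and Vergne \cite{SV03}.

\begin{lemma}
\label{Lemma:JK}
{\rm (i)} The function \eqref{JK} extends holomorphically to all $u$ with $0<|u_j|<1$. Its value is always the sum of the local JK residues of $F$ in $S$.

{\rm (ii)} If $h=1$ and the positive cone of the charges is the whole space, then $\JK_\eta F=\int_{S_c}F(z)\,dz$.
\end{lemma}

\begin{proof}
See Appendix \ref{App:JK}.
\end{proof}

Returning to $\tG$, we fix positive roots and represent a given coset of $W$ by the element $\sigma$ that preserves them. Let $S$ be the identity component of $T^\sigma$ and $W^\sigma$ the centraliser of $\sigma$ in $W$. Weyl's integration formula for the component $G_c\dot\sigma$ (see \cite{Wen01}) reads
\begin{equation}
\label{Weyl}
Z_\fg(\sigma) = \frac{1}{|W^\sigma|}\int_{S_c}\omega(z)\,dz,\ \ \ \omega(z) = \det(1-z\dot\sigma|\fg/\ft)\,\Phi(z\dot\sigma|\fg).
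\end{equation}
To a $\sigma$-orbit $o$ of positive roots, we associate the character $\beta_o=\sum_{\alpha\in o}\alpha$ of $S$. There are constants $c_o$ of modulus one such that
\begin{equation}
\label{omega}
\omega(z) = \Phi(\sigma|\ft)\prod_o\phi\big(c_oz^{\beta_o};q_1^{|o|},\ldots,q_4^{|o|}\big),
\end{equation}
where
$$
\phi(x;u) = u_4^{-2}\prod_{\epsilon=\pm1}\frac{(1-x^\epsilon)\prod_{a=1}^3(1-u_au_4x^\epsilon)}{\prod_{i=1}^4(1-u_ix^\epsilon)}.
$$
The twisted partition function of the component is defined by
\begin{equation}
\label{Om}
\Omega_\fg(\sigma) = \frac{1}{|W^\sigma|}\JK_\eta\,\omega,
\end{equation}
with charges $\pm\beta_o$, and $\Omega_{\tG}$ is its average over all components.

This is the quantity in Eqs.~(3.1)--(3.2) and Section 4.1 of \cite{LY17}, with $q_4=\mathbf y^{-2}$ and $q_a=x^{F_a}\mathbf y^{R_a}$; the overall sign is fixed by \eqref{JK}. As there, poles at the boundary of $S$ are omitted. The constraint imposed by the cubic superpotential is \eqref{CY}. We impose it after taking residues, which implements the prescription in Section 2 of \cite{LY16} that non-projective poles be split by a small deformation.

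\begin{theorem}
\label{Thm:Om}
For every compact Lie group and every component, $\Omega_\fg(\sigma)$ is a rational function that does not depend on $\eta$. Its restriction to $\T$ is well defined and given by
\begin{equation}
\label{mainOm}
\Omega_\fg(\sigma) = \frac{1}{|W|}\sum_{w\in W\sigma}\ \sum_{\substack{\fl=w\fl\\ \det(1-w|\fz_\fl)\neq0}}\nu_\fl(w)\,\Phi(w|\fz_\fl).
\end{equation}
\end{theorem}

\begin{proof}
We shall expand both sides of \eqref{main} over the faces of the dominant chamber and compare the results.

By continuity, we may assume at first that the $|q_i|$ are distinct. Since $\phi(x;u)=\phi(1/x;u)$ and $\phi(0;u)=1$, we have a partial fraction expansion
\begin{equation}
\label{parfrac}
\phi(x;u)-1 = \sum_{i=1}^4\frac{r_i(u)}{(1-u_ix)(1-u_i/x)}.
\end{equation}
Denoting the factors in \eqref{omega} by $\phi_o$, we write $\omega=\sum_D\omega_D$, where $D$ runs over the sets of orbits and
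$$
\omega_D = \Phi(\sigma|\ft)\prod_{o\in D}(\phi_o-1).
$$
Let $\ft_\R$ be the real span of the cocharacters of $T$, let $\fs=\ft_\R^\sigma$, and let $A_D\subseteq\fs$ be the common kernel of the $\beta_o$ with $o\in D$. For a subspace $A\subseteq\fs$, put
$$
U(A) = \sum_{D:\,A_D=A}\int_{S_c}\omega_D\,dz.
$$
If $A_D\neq0$, the charges of $\omega_D$ contain no basis, and $\JK_\eta\omega_D=0$. If $A_D=0$, Lemma \ref{Lemma:JK} applies to each term obtained from \eqref{parfrac}. It follows that
\begin{equation}
\label{OmU}
\Omega_\fg(\sigma) = \frac{U(0)}{|W^\sigma|},\ \ \ Z_\fg(\sigma) = \frac{1}{|W^\sigma|}\sum_AU(A).
\end{equation}
In particular, $\Omega_\fg(\sigma)$ is independent of $\eta$.

If $A$ is one of the spaces $A_D$ and $\fl$ is its centraliser, then $A=\fz_\fl\cap\fs$. Formula \eqref{Weyl} for $\fl$ gives
$$
\sum_{A'\supseteq A}U(A') = |W_\fl^\sigma|\,Z_\fl(\sigma).
$$
The right-hand side is unchanged under conjugation by $W^\sigma$. By descending induction on $\dim A$, the function $U$ is $W^\sigma$-invariant.

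For a subspace $A\subseteq\ft_\R$ and a relatively open face $F$ of the root arrangement, let $\theta(A,F)$ be the measure of $A\cap F$ under the standard Gaussian measure on $A$, defined by a $\tW$-invariant inner product. Then
\begin{equation}
\label{angle}
\sum_F\theta(A,F) = 1.
\end{equation}
The dominant faces $F_I$ are indexed by sets $I$ of simple roots; we write $\fl_I$ and $W_I$ for their centralisers in $\fg$ and $W$. When $\sigma I=I$, we set $A_I=\fz_{\fl_I}\cap\fs$ and $\theta_I=\theta(A_I,F_I)$. Dividing the group $\langle L_I,\dot\sigma\rangle$ by the central torus corresponding to $A_I$, we obtain a group whose Lie algebra has dimension $\dim\fl_I-\dim A_I$. Let $\Omega_I$ denote its function \eqref{Om} and $\Omega_I'$ the corresponding right-hand side of \eqref{mainOm}. Applying \eqref{OmU} to this group, we find that
$$
U(A_I) = |W_I^\sigma|\,\Phi(1|A_I)\,\Omega_I.
$$

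A face $xF_I$ that meets $\fs$ is $\sigma$-stable. Hence $\sigma I=I$, and the shortest element of $xW_I$ belongs to $W^\sigma$. Moreover, if $\theta(A_D,F_I)>0$, then $A_D$ has centraliser $\fl_I$ and so equals $A_I$. Inserting \eqref{angle} into \eqref{OmU}, we thus arrive at
\begin{equation}
\label{exp1}
Z_\fg(\sigma) = \sum_{I=\sigma I}\theta_I\,\Phi(1|A_I)\,\Omega_I.
\end{equation}

Next, we insert \eqref{angle} into the term $(w,\fl)$ of \eqref{main}, taking for $A$ the space of $w$-fixed vectors in $\fz_\fl\cap\ft_\R$. After conjugating the face into the dominant chamber, we get
$$
Z_\fg(\sigma) = \sum_I\frac{1}{|W_I|}\sum_{w\in W\sigma}\ \sum_{\fl=w\fl}\theta(A,F_I)\,\nu_\fl(w)\,\Phi(w|\fz_\fl)
$$
on $\T$. Suppose that $\theta(A,F_I)>0$, so that $A\subseteq\fz_{\fl_I}$, and pick $x\in A\cap F_I$. The vector $\sigma x$ is dominant and $W$-conjugate to $wx=x$. It therefore equals $x$, which gives $\sigma I=I$ and $w\in W_I\sigma$. Since $x\in\fz_\fl$, we also have $\fl\subseteq\fl_I$. These facts imply that $A=A_I$. The surviving terms are thus precisely those with $\sigma I=I$, $\fl\subseteq\fl_I$ and $w\in W_I\sigma$ for which $w$ has no non-zero fixed vector in $\fz_\fl/\C A_I$. In other words,
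\begin{equation}
\label{exp2}
Z_\fg(\sigma) = \sum_{I=\sigma I}\theta_I\,\Phi(1|A_I)\,\Omega_I'.
\end{equation}

If $\fz_\fg\cap\fs\neq0$, both sides of \eqref{mainOm} vanish. Otherwise, the full set of simple roots contributes $\Omega_\fg(\sigma)$ to \eqref{exp1}, and all other terms involve groups of smaller dimension. By induction, \eqref{exp1} shows that $\Omega_\fg(\sigma)$ is rational and can be restricted to $\T$. A comparison with \eqref{exp2} then yields \eqref{mainOm}.
\end{proof}

Averaging \eqref{mainOm} over the components, we obtain \eqref{introOm} for $\tG$, with $\tW$ in place of $W$.

\subsection{Simple groups}
\label{SubSec:Simple}
If $\det(1-w|V)\neq0$, then $\Phi(w|V)\to1/\det(1-w|V)$ as $q\to(1,1,1,1)$. Theorem \ref{Thm:Om} therefore has the following consequence.

\begin{corollary}
\label{Cor:bulk}
Let $G$ be connected and semisimple. The terms with $\fl=\fg$ in \eqref{introOm} add up to the number $\nu_\fg(1)$ of distinguished nilpotent orbits. The function $\Omega_G$ on $\T$ is regular at $q=(1,1,1,1)$, where it takes the value
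$$
\nu_\fg(1)+\sum_{\substack{[\fl,O]\\ \fl\neq\fg}}\frac{1}{|W_{\fl,O}|}\sum_{\substack{w\in W_{\fl,O}\\ \det(1-w|\fz_\fl)\neq 0}}\frac{1}{\det(1-w|\fz_\fl)}.
$$
\end{corollary}

For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$, the integer $\nu_\fg(1)$ equals $2$, $4$, $3$, $6$ and $11$, respectively \cite{CM93}.

Following \cite{LY17}, let $\Delta_X$ denote the term with $\fl=\ft$ in \eqref{introOm} for a connected group of type $X$. In the case of $SU(N)$, an element $w$ contributes only if it permutes the blocks of $\fl$ transitively. This proves, for all $N$, the formula
$$
\Omega_{SU(N)} = 1+\sum_{d|N,\ d>1}\Delta_{A_{d-1}}
$$
stated in Eq.~(3.12) of \cite{LY17}. As an exceptional example, the sixteen nilpotent orbits of $F_4$ give
$$
\Omega_{F_4} = 4+5\Delta_{A_1}+\Delta_{A_1}^2+\Delta_{B_2}+2\Delta_{G_2}+2\Delta_{B_3}+\Delta_{F_4}.
$$
In general, $W_{\fl,O}$ need not act on $\fz_\fl$ as a reflection group. For this reason we keep the form \eqref{introOm} and do not try to regroup its terms into products of the $\Delta_X$.

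\begin{remark}
Lee and Yi interpret the integer term as the $L^2$ Witten index and the remaining terms as contributions of the continuum. With this interpretation, Corollary \ref{Cor:bulk} shows that localisation and the mass deformation of \cite{KS00} give the same count for every simple group. Our theorems concern the residue formula \eqref{Om}; they do not address the analytic problem of relating it to the kernel of the Hamiltonian.
\end{remark}

\subsection{Orientifolds}
\label{SubSec:Orient}
D-particles at an orientifold point have gauge group $O(N)$ or $Sp(N)$, where we let $N$ be the dimension of the defining representation. Set
$$
\psi(q) = \Phi(-1|\C) = \frac{(1+q_1q_4)(1+q_2q_4)(1+q_3q_4)}{q_4(1+q_1)(1+q_2)(1+q_3)(1+q_4)}
$$
and
$$
\Psi(p;q) = \exp\Bigg(\sum_{j=1}^\infty\frac{\psi(q_1^j,\ldots,q_4^j)}{2j}\frac{p^{2j}}{1-p^{2j}}\Bigg).
$$

\begin{corollary}
On $\T$, we have the identities of formal power series
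\begin{align*}
\sum_{N=0}^\infty p^N\Omega_{O(N)} &= \Psi(p;q)\prod_{j=1}^\infty(1+p^{2j-1}),\\
\sum_{n=0}^\infty p^{2n}\Omega_{Sp(2n)} &= \Psi(p;q)\prod_{j=1}^\infty(1+p^{2j}).
\end{align*}
\end{corollary}

\begin{proof}
A $\tW$-orbit of pairs $(\fl,O)$ is specified by the numbers $n_k$ of factors $\mathfrak{gl}_k$ in $\fl$, together with a partition of $N-2\sum_kkn_k$ into distinct parts. These parts are odd for $O(N)$ and even for $Sp(N)$, see \cite{CM93}. The partitions account for the two infinite products.

The stabiliser of the pair acts on $\fz_\fl=\bigoplus_k\C^{n_k}$ through the full product of the signed permutation groups $\{\pm1\}\wr S_{n_k}$. A signed permutation has no non-zero fixed vector exactly when all of its cycles are negative. The proportion of such elements with $m_j$ cycles of length $j$ is $\prod_j1/((2j)^{m_j}m_j!)$, and each of these cycles contributes the factor $\psi(q_1^j,\ldots,q_4^j)$ to $\Phi$. The sum over $n_k$ thus equals
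$$
\exp\Bigg(\sum_{j=1}^\infty\frac{p^{2kj}}{2j}\psi(q_1^j,\ldots,q_4^j)\Bigg),
$$
and the product over $k\geq1$ is $\Psi(p;q)$.
\end{proof}

\begin{appendix}

\section{Proofs of Lemmas}
\label{App:Lemmas}

\subsection{The integral formula}
Modules in this subsection are graded by parity and by characters of $\T$, which we call weights. Their weight spaces may be infinite-dimensional, so we begin by defining their characters.

Let $M$ carry an automorphism $w$ of finite order that preserves both gradings. Suppose that $y_1,\ldots,y_n$ are commuting even operators on $M$, of non-trivial weights $\lambda_1,\ldots,\lambda_n$, which commute with $w$ and make $M$ a finitely generated $\C[y]$-module. The Koszul homology $H_\bullet(y;M)$ is then finite-dimensional. We define
\begin{equation}
\label{chi}
\chi(M,w) = \frac{\sum_k(-1)^k\operatorname{str}(w|H_k(y;M))}{\prod_{j=1}^n(1-\lambda_j)}\in\C(\T),
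\end{equation}
where the supertrace records weights. This is additive in exact sequences of $\C[y]$-modules. It is unchanged if we adjoin a further operator with the same properties, of weight $\lambda$ say, because the long exact sequence of Koszul homology multiplies the numerator by $1-\lambda$. Finally, suppose that the weights come from a $\Z^4$-grading in which the $y_j$ have degrees in $\N^4$. Then \eqref{chi} is the restriction to $\T$ of the ordinary graded supertrace of $w$ on $M$.

We fix a non-degenerate $\tG$-invariant symmetric form $\langle\cdot,\cdot\rangle$ on $\fg$. We also fix finitely many homogeneous $\tG$-invariant polynomials $f_j$ on $\fg$, of positive degrees, whose common zero set is the nilpotent cone $\cN$.

\subsubsection{Proof of Lemma \ref{Lemma:sym}}
\label{App:sym}
Replacing $\tG$ by $N_{\tG}(\fl)$ and the $f_j$ by their restrictions, we may assume that $\fl=\fg$.

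Let $C_\fg$ be the space of $G$-invariant polynomials in four even $\fg$-valued variables $X_1,\ldots,X_4$ and three odd ones $\xi_1,\xi_2,\xi_3$. We give the coordinates of $X_i$ degree $q_i$ and those of $\xi_a$ degree $q_aq_4$, and then multiply all degrees in $C_\fg$ by $q_4^{-\dim\fg}$. By Molien's formula, $Z_\fg(w)$ is the graded supertrace of $w$ on $C_\fg$. Put
$$
E_a = [X_4,X_a],\ \ \ J_1=[X_2,X_3],\ \ \ J_2=[X_3,X_1],\ \ \ J_3=[X_1,X_2].
$$
In terms of the operators $\iota_a(x)=\langle x,\partial/\partial\xi_a\rangle$ and $\varepsilon_a(x)=\langle x,\xi_a\rangle$, we define
$$
d_- = \sum_a\iota_a(E_a),\ \ \ d_+ = \sum_a\varepsilon_a(J_a),\ \ \ d = d_-+d_+.
$$
We have $d_\pm^2=0$, and $d^2=\sum_a\langle E_a,J_a\rangle=0$ by the Jacobi identity. The operator $d_-$ preserves the $\Z^4$-grading. The operator $d_+$ has degree $q_1q_2q_3q_4$, so $d$ preserves weights. Both are linear over $\cA=\C[\fg^4]^{\tG}$, and $C_\fg$ is a finitely generated $\cA$-module.

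First, we establish two finiteness properties. Taking anticommutators with the $\varepsilon_a(x)$ and $\iota_a(x)$, we see that, before passing to invariants, the coordinates of the $E_a$ are null-homotopic for $d_-$ and those of all six commutators are null-homotopic for $d$. Hence $H(C_\fg,d_-)$ and $H(C_\fg,d)$ are supported on the images in $\operatorname{Spec}\cA$ of the corresponding zero sets. By the graded Nakayama lemma, either module is finitely generated over the algebra generated by given homogeneous invariants, provided that their common zeros in the relevant zero set lie in the null cone of $\fg^4$.

Suppose that $X_4$ is nilpotent and commutes with $X_1,X_2,X_3$. A Jacobson--Morozov cocharacter contracts $X_4$ to zero and has non-negative weights on its centraliser. Every invariant thus takes the same value at $(X_1,\ldots,X_4)$ as at $(X_1,X_2,X_3,0)$. It follows that $H(C_\fg,d_-)$ is finitely generated over the algebra $\cA'$ generated by the $f_j(X_4)$ and the $\tG$-invariants of $(X_1,X_2,X_3)$. Since $Z_\fg(w)$ is also the graded supertrace on this homology, it is rational with denominator as stated, and
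\begin{equation}
\label{Zminus}
Z_\fg(w)|_\T = \chi(H(C_\fg,d_-),w).
\end{equation}
Similarly, four commuting nilpotent elements lie in the nilradical of a Borel subalgebra, and hence in the null cone. Therefore $H(C_\fg,d)$ is finitely generated over the polynomial ring in the $f_j(X_i)$.

Second, we compare the two differentials. Let $C^k$ be the part of $C_\fg$ of degree $k$ in the odd variables. The $\cA$-submodules
\begin{equation}
\label{filt}
(C^k\cap\ker d_-)\oplus C^{k+1}\oplus C^{k+2}\oplus\cdots
\end{equation}
form a finite filtration of $(C_\fg,d)$ by subcomplexes. On the successive quotients $d_+$ acts as zero, and their homologies are the groups $H_k(C_\fg,d_-)$. The long exact sequences show that $H(C_\fg,d)$ is finitely generated over $\cA'$ and, in view of \eqref{Zminus}, that
\begin{equation}
\label{Zchi}
Z_\fg(w)|_\T = \chi(H(C_\fg,d),w).
\end{equation}
The right-hand side may be computed with the operators $f_j(X_i)$.

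Third, we prove the symmetry. It is manifest in $q_1,q_2,q_3$, so we need only treat $q_3\leftrightarrow q_4$. The substitution $(X_3,X_4)\mapsto(X_4,-X_3)$ fixes $E_3$ and $J_3$ and acts by
$$
(E_1,E_2,J_1,J_2)\mapsto(-J_2,J_1,-E_2,E_1).
$$
The Clifford algebra generated by the $\iota_a(x)$ and $\varepsilon_a(x)$ has a $\tG$-equivariant automorphism that fixes $\iota_3$ and $\varepsilon_3$ and acts by
$$
(\iota_1,\iota_2,\varepsilon_1,\varepsilon_2)\mapsto(-\varepsilon_2,\varepsilon_1,-\iota_2,\iota_1).
$$
This is conjugation by the invertible operator $\Theta$ on the exterior algebra for which $\Theta1$ is the product of all coordinates of $\xi_1$ and $\xi_2$. The vector $\Theta1$ is even, and it is $\tG$-invariant because $\det(g|\fg)^2=1$. Its weight is
$$
q_4^{-\dim\fg}(q_1q_2q_4^2)^{\dim\fg} = q_3^{-\dim\fg}.
$$
Moreover, $\iota_2$ has weight $(q_2q_4)^{-1}=q_1q_3$, which is the image of the weight of $\varepsilon_1$ under $q_3\leftrightarrow q_4$, and likewise for the other generators.

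Combining $\Theta$ with the substitution, we obtain an even automorphism of $C_\fg$ that commutes with $d$ and $w$, acts on weights by $q_3\leftrightarrow q_4$, and permutes the $f_j(X_i)$ up to sign. The symmetry now follows from \eqref{Zchi}.

\subsubsection{Proof of Lemma \ref{Lemma:lim}}
\label{App:lim}
We may assume that $\tG$ is generated by $G$ and $\dot\sigma$. Let $n=|\tG/G|$ and write $q_4=\tau^2$.

For a nilpotent element $e$, choose an $\mathfrak{sl}_2$-triple containing it, with cocharacter $\gamma$ and centraliser $Q_e\subseteq\tG$. (For $e=0$, the triple is zero.) The centraliser of $e$ is $Q_e\ltimes U_e$, with $U_e$ unipotent. Its Lie algebra is $\bigoplus_{j\geq0}\fg^e_j$, where $\gamma(\tau)$ acts on $\fg^e_j$ by $\tau^j$, and the Lie algebra $\mathfrak u_e$ of $U_e$ is the sum over $j>0$. Each $\fg_j^e$ is a self-dual $Q_e$-module, and $\fg\cong\bigoplus_j\fg^e_j\otimes\operatorname{Sym}^j\C^2$. We let $K_e$ be a maximal compact subgroup of $Q_e$ and abbreviate $D_j(x)=\det(1-xk|\fg^e_j)$ for $k\in K_e$.

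Let $V$ be a finite-dimensional representation of $\tG$. We claim that the rational function defined for $|\tau|<1$ by the left-hand side of
\begin{equation}
\label{strata}
\int_{\tG_c}\frac{\operatorname{tr}(g|V)}{\det(1-\tau^2g|\fg)}\,dg = \sum_{e\in\cN/\tG}\int_{K_e}\operatorname{tr}(k\gamma(\tau)|V)\frac{\prod_{j>0}D_j(\tau^{-j})}{\prod_{j\geq0}D_j(\tau^{j+2})}\,dk
\end{equation}
is given by the right-hand side for $|\tau|>1$. The argument is a standard use of local cohomology along a stratification, cf.~\cite{Tel00}.

The left-hand side is the Hilbert series of $(V\otimes\C[\fg])^{\tG}$, a finitely generated graded module over $\C[\fg]^{\tG}$. By Serre's formula (Section 4.4 in \cite{BH98}), its expansion at infinity is the alternating sum of the Hilbert series of the local cohomology modules at the irrelevant ideal. These modules are $(V\otimes H^m_\cN(\fg,\cO))^{\tG}$. Here the grading comes from letting $\tau\in\C^*$ act on $\fg$ by $\tau^{-2}$.

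We filter $\cN$ by closed unions of orbits. Consider the orbit of $e$, with normal space $N=\fg/[\fg,e]$. The local cohomology sheaf along this orbit is concentrated in degree $\dim N$. It has an exhaustive filtration whose quotients are the homogeneous bundles with fibres $\det N\otimes\operatorname{Sym}^lN$ ($l\in\N$). The invariant cohomology of a homogeneous bundle is the $Q_e$-invariant part of the Lie algebra cohomology of $\mathfrak u_e$ with coefficients in the fibre. Hence the orbit contributes $(-1)^{\dim N}$ times the Euler characteristic of
$$
\big(V\otimes\det N\otimes\operatorname{Sym}N\otimes\Lambda^\bullet\mathfrak u_e^*\big)^{Q_e},
$$
graded by the subgroup $\{(\gamma(\tau),\tau)\}$ of the stabiliser of $e$ in $\tG\times\C^*$. For this grading,
$$
N\cong\bigoplus_{j\geq0}\tau^{-j-2}\fg_j^e,\ \ \ \mathfrak u_e^*\cong\bigoplus_{j>0}\tau^{-j}\fg^e_j.
$$
All exponents are negative, so each graded piece is finite-dimensional and the contributions of the orbits may be added. Molien's formula and \eqref{flip} now give \eqref{strata}.

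The indicator function of $G\dot\sigma$ is a linear combination of characters of the cyclic group $\tG/G$. We can therefore apply \eqref{strata} to its product with each Taylor coefficient, in $q_1,q_2,q_3$, of
$$
\prod_a\frac{\det(1-q_a\tau^2g|\fg)}{\det(1-q_ag|\fg)}.
$$
At $g=k\gamma(\tau)$ the eigenvalues form geometric progressions of ratio $\tau^2$, and this expression telescopes to $\prod_{a,j}D_j(q_a\tau^{j+2})/D_j(q_a\tau^{-j})$. We obtain
\begin{equation}
\label{strings}
Z_\fg(\sigma) = \frac{n}{q_4^{\dim\fg}}\sum_{e}\int_{K_e\cap G\dot\sigma}\prod_{j>0}D_j(\tau^{-j})\cdot\prod_{j\geq0}\frac{\prod_aD_j(q_a\tau^{j+2})}{D_j(\tau^{j+2})\prod_aD_j(q_a\tau^{-j})}\,dk,
\end{equation}
with $dk$ the Haar measure of $K_e$. For fixed $\tau>1$, both sides are holomorphic in $|q_a|<1$, the left-hand side by Lemma \ref{Lemma:sym}. So \eqref{strings} holds throughout this region, and we may put $\tau=(q_1q_2q_3)^{-1/2}$ with $0<q_a<1$.

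By \eqref{flip} and the equality $\sum_j(j+1)\dim\fg^e_j=\dim\fg$, the integrand multiplied by $q_4^{-\dim\fg}$ then becomes
$$
\prod_{j>0}D_j(\tau^{-j})\cdot\prod_{j\geq0}\frac{\prod_{a<b}D_j(q_aq_b\tau^{-j})}{D_j(\tau^{-j-2})\prod_aD_j(q_a\tau^{-j})}.
$$
This tends to $1$ uniformly as $q_1,q_2,q_3\to0$. If $G\cdot e$ is stable under $\dot\sigma$, then $K_e$ maps onto $\tG/G$ and $K_e\cap G\dot\sigma$ has measure $1/n$. Otherwise this intersection is empty. The lemma follows.

\subsubsection{Proof of Lemma \ref{Lemma:Levi}}
\label{App:Levi}
Let $R$ be the polynomial ring on generators $f_j(X_a)$, $a=1,2,3$, and give the linear functions on $\ft$ weight $q_4$. For Levi subalgebras $\fm\subseteq\fl$, let $\delta_{\fl/\fm}\in\C[\ft]$ be the product of all roots of $\fl$, of either sign, that are not roots of $\fm$.

By a {\it system} $F$ we mean a family of $R\otimes\C[\ft]$-modules $F_\fl$, together with a semilinear action $w:F_\fl\to F_{w\fl}$ of $\tW$ and module isomorphisms
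$$
\rho_{\fl,\fm}: F_\fl[\delta_{\fl/\fm}^{-1}]\to F_\fm[\delta_{\fl/\fm}^{-1}]\ \ \ (\fm\subseteq\fl).
$$
All maps must preserve weight and parity, and the $\rho_{\fl,\fm}$ must be $\tW$-equivariant and compatible with composition. Since localisation is exact, systems form an abelian category. We call $F$ {\it coherent} if each $F_\fl$ is finitely generated. In that case, $\chi(F_\fl,v)$ is defined by means of $R$ and the $f_j\in\C[\ft]$, and the equations
\begin{equation}
\label{Bdef}
\chi(F_\fl,v) = \sum_{\fm=v\fm\subseteq\fl}B^F_\fm(v)\ \ \ (v\fl=\fl)
\end{equation}
determine rational functions $B_\fm^F(v)$ that are additive in $F$.

We first show that, for any coherent system, $B_\fg^F(v)$ has poles only along the divisors $q_a=\zeta$. By the rank of $\fm$ we mean $\dim\ft/\fz_\fm$. Assume that $F_\fm=0$ for all $\fm$ of rank less than $n$. We use descending induction on $n$, starting with $n>\dim\ft$, when $F=0$.

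Let $\fm$ have rank $n$. If $x\in\ft\setminus\fz_\fm$ and $\fm'$ is its centraliser in $\fm$, then $\delta_{\fm/\fm'}(x)\neq0$ and $F_{\fm'}=0$. Hence $F_\fm$ is supported over $\fz_\fm$, which means that the roots of $\fm$ act on it nilpotently. Define
$$
F'_\fl = \bigoplus_\fm F_\fm,\ \ \ F''_\fl = \bigoplus_\fm F_\fm[\delta_{\fl/\fm}^{-1}],
$$
where the sums run over the $\fm\subseteq\fl$ of rank $n$. Inverting $\delta_{\fl/\fl'}$ annihilates every summand with $\fm\not\subseteq\fl'$. The projections therefore make $F'$ and $F''$ into systems. The maps $\rho_{\fl,\fm}$ and the localisation maps define morphisms $F\to F''$ and $F'\to F''$.

The sum $\bar F$ of their images is coherent, and both $F\to\bar F$ and $F'\to\bar F$ are isomorphisms in ranks at most $n$. The induction hypothesis applies to their kernels and cokernels, so it remains to treat $F'$. By \eqref{Bdef}, $B^{F'}_\fm(v)$ equals $\chi(F_\fm,v)$ if $\fm$ has rank $n$ and vanishes otherwise. If $\fg$ has rank $n$, then $F_\fg$ is supported over $\fz_\fg=0$. It is thus finitely generated over $R$, and \eqref{chi} gives the required denominator. This completes the induction.

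Next, we construct a system from the complexes $C_\fl$ of Appendix \ref{App:sym}. The ring $\C[\ft]^{W_\fl}\cong\C[\fl]^L$ acts on $C_\fl$ through the variable $X_4$, and we put
$$
F_\fl = \C[\ft]\otimes_{\C[\ft]^{W_\fl}}H(C_\fl,d).
$$
These modules are finitely generated over $R\otimes\C[\ft]$, and $\tW$ acts on the family. For $\fm\subseteq\fl$, restricting all seven variables to $\fm$ gives a map $\operatorname{res}:C_\fl\to C_\fm$ that commutes with $d_-$ and $d_+$. We set
$$
\rho_{\fl,\fm} = \delta_{\fl/\fm}^{-1}\otimes\operatorname{res}.
$$
As $\deg\delta_{\fl/\fm}=\dim\fl-\dim\fm$, these maps preserve weights. They are clearly equivariant and compatible with composition.

To see that they are isomorphisms, let $\fm^\circ$ be the set of $X\in\fm$ for which $\operatorname{ad}X$ is invertible on the orthogonal complement $\fm^\perp$ of $\fm$ in $\fl$. Let $\ft^\circ=\ft\cap\fm^\circ$, which is the set where $\delta_{\fl/\fm}\neq0$. The natural map
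$$
L\times^M\fm^\circ\to\fl\times_{\ft/W_\fl}(\ft^\circ/W_\fm)
$$
is an isomorphism. Indeed, both sides are \'etale over $\fl$, and the map is bijective by the Jordan decomposition, since the centraliser in $L$ of a point of $\ft^\circ$ is connected and contained in $M$. It follows that $\C[\ft^\circ]^{W_\fm}\otimes_{\C[\ft]^{W_\fl}}C_\fl$ consists of the $M$-invariant regular functions of $X_4\in\fm^\circ$ and of $\fl$-valued variables $X_a$, $\xi_a$.

Before taking $M$-invariants, this $d_-$-complex is the tensor product over $\C[\fm^\circ]$ of two Koszul complexes, one for the $\fm$-components of the $X_a$, $\xi_a$ and one for their $\fm^\perp$-components. The second is a resolution of $\C[\fm^\circ]$, because $\operatorname{ad}X_4$ is invertible on $\fm^\perp$. After the base change, $\operatorname{res}$ is thus a quasi-isomorphism for $d_-$. By the filtration \eqref{filt}, it is also one for $d$. All base changes involved are flat, so $\rho_{\fl,\fm}$ is an isomorphism and $F$ is a coherent system.

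Finally, $F_\fl^{W_\fl}=H(C_\fl,d)$. By \eqref{Zchi}, the average of $\chi(F_\fl,v)$ over $v\in W_\fl w$ is $Z_\fl(w)$. Let $b_\fm(v)$ be the average of $B^F_\fm$ over the coset $W_\fm v$. Averaging \eqref{Bdef} then gives \eqref{LeviExp}, and the assertion about poles follows from the first part of the proof.

\subsection{Jeffrey--Kirwan residues}

\subsubsection{Proof of Lemma \ref{Lemma:JK}}
\label{App:JK}
We use Brion's theorem, see Chapter VIII in \cite{Bar02}. It states that the generating function of the lattice points in a rational polyhedron without lines is the sum of the rational generating functions of the tangent cones at its vertices. The analogous statement holds for integrals of exponentials.

For Part (i), fix $u^0$ and $p\in S$, and suppose that the factors with $j=1,\ldots,m$ are those that vanish at $(p,u^0)$. We may assume that their charges span. Write $z=p\exp(-x)$ and $u_j=u_j^0e^{-\epsilon_j}$. The terms of \eqref{JK} coming from points near $p$ add up to
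$$
J(\epsilon) = \sum_{B\subseteq\{1,\ldots,m\}}\frac{k(x_B)}{|\det B|\prod_{j\leq m,\,j\notin B}(\beta_j(x_B)+\epsilon_j)},
$$
where $B$ is restricted as in \eqref{JK}. Here $x_B$ solves $\beta_j(x)=-\epsilon_j$ ($j\in B$), and $k=F\prod_{j\leq m}(\beta_j+\epsilon_j)$ is holomorphic in $x$ and $u$.

If we replace $k$ by $e^{\xi(x)}$, with $\xi$ close to $\eta$, then Brion's theorem gives
$$
J(\epsilon) = \int_{P_\xi}e^{-\epsilon\cdot y}\,dy,\ \ \ P_\xi = \Big\{y\in\R_{\geq0}^m:\sum_jy_j\beta_j=\xi\Big\},
$$
with the quotient Lebesgue measure. The polyhedron $P_\xi$ is compact, since the charges lie in an open half-space. So $J$ is entire, and $J(0)=\operatorname{vol}P_\xi$ is the local JK residue of $e^\xi/\prod_j\beta_j$, see \cite{BV99}. We now separate homogeneous components and note that the powers of such $\xi$ span all polynomials. It follows that, for every polynomial $k$, the function $J$ is a polynomial whose value at $0$ is the local JK residue of $k/\prod_j\beta_j$.

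For holomorphic $k$, the product of $J$ with its common denominator is holomorphic. By the polynomial case, its Taylor series is divisible by that denominator. Hence $J$ is holomorphic, with the asserted value at $u^0$.

In Part (ii), we may take $u$ generic, by Part (i), and $\eta$ rational. After rescaling $\eta$, the hypothesis allows us to write $\eta=\sum_jt_j\beta_j$ with rational $0<t_j<1$. Expanding $F$ in geometric series, we see that $\int_{S_c}F\,dz$ is the sum of $u_1^{k_1}\cdots u_n^{k_n}$ over the integer points of
$$
\Big\{k\in\R^n:\sum_jk_j\beta_j=0,\ \ k_j\geq-t_j\ \ (j=1,\ldots,n)\Big\}.
$$
The vertices of this polyhedron correspond to the sets $B$ in \eqref{JK}. The integer points of the tangent cone at $B$ are the $k\in\Z^n$ with $\sum_jk_j\beta_j=0$ and $k_j\geq0$ for $j\notin B$.

For a character $\mu$, the average of $p^\mu$ over the solutions of $u_jp^{\beta_j}=1$ ($j\in B$) vanishes unless $\mu=-\sum_{j\in B}k_j\beta_j$ with integers $k_j$, in which case it equals $\prod_{j\in B}u_j^{k_j}$. The generating function of the tangent cone is therefore the term $B$ of \eqref{JK}, and Brion's theorem completes the proof.

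\end{appendix}

\end{document}
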